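\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\E}{{\sf E}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Conditional Correlation Inequality of
van den Berg, H\"aggstr\"om and Kahn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ and $T$ be disjoint sets of vertices of a graph, and condition bond
percolation, or a random-cluster measure with $q\geq 1$, on the absence of
open paths between them. Van den Berg, H\"aggstr\"om and Kahn showed that any
two functions which increase with the open cluster of $S$ and decrease with
that of $T$ are then positively correlated. We prove this by a direct
induction, revealing one edge at a time. The proof uses no Markov chain and
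no other correlation inequality, not even that of Harris.

The same induction gives the directed versions of the theorem. We also note a
four-vertex counterexample to a conjectured extension to graphs with both
oriented and unoriented edges.
\end{abstract}

\section{Introduction and the proof for ordinary percolation}\label{Intro}

The subject of this note is a positive correlation that survives
conditioning. Two random variables are {\em positively correlated} if their
covariance is nonnegative, and Harris \cite{Harris} showed that increasing
functions of a percolation configuration have this property. Conditioning on
the absence of a connection destroys it in general. Van den Berg,
H\"aggstr\"om and Kahn \cite{BHK}, extending \cite{BK}, found that it persists
for suitably monotone functions of the two clusters that are being kept apart.

Their theorem is proved in this section for ordinary percolation. Changing one
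function in the proof gives it for random-cluster measures
(Section~\ref{RCM}). Section~\ref{DP}, which is not needed for either result,
treats directed percolation.

There are three approaches in \cite{BHK}. The first, for percolation only,
proves an auxiliary inequality about one cluster by induction on vertices and
the Ahlswede--Daykin theorem \cite{AD}, and then passes to two clusters by a
further conditioning. The second gives the full theorem. It resamples the two
clusters alternately, and relies on the FKG inequality, the spatial Markov
property and convergence of the resulting chain (see also \cite{Hag}). The
third, for $q\geq 2$ and single vertices, relies on positive association of
the fuzzy Potts model. Recent accounts \cite{Gou,JLS,Jor} of the
Kozma--Nitzan inequality \cite{KN}, which need more than is proved here, use
the same chain in a compact operator form.

The proof below needs none of these tools, and its induction hypothesis is the
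theorem itself. Its outline is classical. Conditioning on one edge is Harris'
method, and applying the induction hypothesis a second time, to the density of
one conditional measure with respect to the other, is the device of Fortuin,
Kasteleyn and Ginibre \cite{FKG}. Adaptive choices of the edge also occur in
other proofs of correlation inequalities, for example in \cite{KW,Gla}. What
we have not seen before is the observation that makes this outline work here:
{\em opening an edge from $S$ to $v$ conditions the other edges on the event
that $v$ is not joined to $T$, and this event is of the kind to which the
theorem applies.}

\bigskip
Let $G=(V,E)$ be a finite or countable graph whose edges are open
independently, with probabilities $p_e\in[0,1]$. We identify a configuration
with its set $\om\subseteq E$ of open edges, and write $\om+e$ for
$\om\cup\{e\}$. The notation $X\conn Y$ means that an open path, possibly of
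length zero, joins $X$ to $Y$. Fix disjoint, possibly empty, sets
$S,T\subseteq V$ and put
\[
Q=\{S\nconn T\}.
\]
In all our statements the conditioning event is assumed to have positive
probability. The {\em open cluster} $C_S$ is the set of open edges having an
end $x$ with $x\conn S$. Call $f:Q\to\mathbb R$ {\em monotone} if it is
increasing in $C_S$ and decreasing in $C_T$, that is, if
\[
f(\om)\leq f(\om')\quad\mbox{whenever}\quad
C_S(\om)\subseteq C_S(\om')\ \mbox{ and }\ C_T(\om)\supseteq C_T(\om').
\]
We write $\mu(f)$ for the mean of $f$ under a measure $\mu$. The following is
Theorem~1.5 of \cite{BHK}, with sets in place of single vertices.

\begin{thm}\label{perc}
If $f$ and $g$ are bounded, measurable and monotone, then
\begin{equation}\label{main}
\E[fg\mid Q]\ \geq\ \E[f\mid Q]\,\E[g\mid Q].
\end{equation}
\end{thm}

\begin{proof}[Proof for finite $G$]
Let $\mu=\Pr(\cdot\mid Q)$. Call an edge $e$ {\em sure} if $p_e=1$ and
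{\em undecided} if $0<p_e<1$. We use induction on the number of undecided
edges.

If no undecided edge has an end joined to $S\cup T$ by a path of sure edges
(length zero allowed), then $C_S$ and $C_T$ are almost surely constant and
there is nothing to prove. So let $e=uv$ be undecided, with $u$ joined by such
a path to $S$ or to $T$. Since we may replace $(S,T,f,g)$ by $(T,S,-f,-g)$, we
may assume that it is joined to $S$.

Let $\alpha=\mu(e\mbox{ is open})$. Closing $e$ cannot destroy $Q$, so
$\alpha<1$. Let $\mu_0$ and (if $\alpha>0$) $\mu_1$ be $\mu$ conditioned on $e$
being closed and open respectively. These are the measures that replace $\mu$
when $p_e$ is changed to $0$ and to $1$, so the induction hypothesis applies
to them. If $\alpha=0$, then $\mu=\mu_0$ and we are done. Otherwise
\begin{equation}\label{cov}
\begin{split}
\Cov_\mu(f,g)={}&(1-\alpha)\Cov_{\mu_0}(f,g)+\alpha\Cov_{\mu_1}(f,g)\\
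&+\alpha(1-\alpha)\bigl(\mu_1(f)-\mu_0(f)\bigr)\bigl(\mu_1(g)-\mu_0(g)\bigr).
\end{split}
\end{equation}
The first two terms are nonnegative, so it is enough to show that
$\mu_1(f)\geq\mu_0(f)$ for every monotone $f$.

Let $\om$ belong to the support $\Om_0$ of $\mu_0$. In $\om$ we have
$u\conn S$, and hence $u\nconn T$. If $v\conn T$ in $\om$, then
$\om+e\notin Q$. If $v\nconn T$, then neither end of $e$ is joined to $T$, so
opening $e$ preserves $Q$, leaves $C_T$ unchanged and enlarges $C_S$; thus
$f(\om+e)\geq f(\om)$. Put
\[
h=\one_{\{v\nconn T\}}.
\]
The configurations $\om+e$ with $\om\in\Om_0$ carry all the mass of $\mu_1$,
and the ratio $\Pr(\om+e)/\Pr(\om)=p_e/(1-p_e)$ does not depend on $\om$. So
\begin{equation}\label{tilt}
\mu_1(\om+e)=\frac{h(\om)\,\mu_0(\om)}{\mu_0(h)}\qquad(\om\in\Om_0).
\end{equation}
Now $h$ is a decreasing function of $C_T$, so it is monotone. Therefore
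\begin{equation}\label{end}
\mu_1(f)\ \geq\ \frac{\mu_0(fh)}{\mu_0(h)}\ \geq\ \mu_0(f).
\end{equation}
The first inequality holds by \eqref{tilt}, since $f(\om+e)\geq f(\om)$ when
$h(\om)>0$. The second is the induction hypothesis for $\mu_0$, applied to $f$
and $h$.
\end{proof}

The extension to infinite graphs is a routine approximation, left to the
reader in \cite{BHK}. We include it for completeness.

\begin{proof}[Proof for infinite $G$]
Regard $\xi(\om)=(C_S(\om),E\setminus C_T(\om))$ as a point of the compact
space $\{0,1\}^E\times\{0,1\}^E$, ordered coordinatewise, and let $\nu$ be its
law under $\mu=\Pr(\cdot\mid Q)$. Take finite sets $E_n\uparrow E$. As paths
are finite, $\xi(\om\cap E_n)\to\xi(\om)$ and
$\{\om:\om\cap E_n\in Q\}\downarrow Q$. The finite case and bounded
convergence therefore give
\begin{equation}\label{cyl}
\nu(A\cap B)\geq\nu(A)\,\nu(B)
\end{equation}
for increasing sets $A,B$ that depend on finitely many coordinates. Every
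closed increasing set is a decreasing limit of such sets, so \eqref{cyl} holds
for closed increasing $A,B$.

Fix $a,b\in\mathbb R$. By Lusin's theorem there are compact sets
$K\subseteq\{f>a\}$ and $L\subseteq\{g>b\}$, omitting arbitrarily little
$\mu$-measure from these events, on each of which $\xi$ is continuous. The
increasing sets $A$ and $B$ generated by the compact sets $\xi(K)$ and
$\xi(L)$ are closed. By monotonicity of $f$ and $g$, and by \eqref{cyl},
\[
\mu(f>a,\ g>b)\ \geq\ \nu(A\cap B)\ \geq\ \nu(A)\,\nu(B)\ \geq\ \mu(K)\,\mu(L).
\]
Hence $\Cov_\mu(\one_{\{f>a\}},\one_{\{g>b\}})\geq 0$, and integrating over $a$
and $b$ gives \eqref{main}.
\end{proof}

\noindent{\bf Remarks}

1. The choice of $e$ matters. On the path $s,x,y,t$ with all $p_e=1/2$, take
$S=\{s\}$, $T=\{t\}$ and $e=xy$. Then the last term of \eqref{cov} is negative
for $f=\one_{\{e\in C_S\}}$ and $g=-\one_{\{e\in C_T\}}$. It also matters that
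the two clusters are treated together: even when $f$ and $g$ depend only on
$C_S$, the function $h$ depends on $C_T$.

2. The other results of \cite[Section~1]{BHK} follow at once. Theorems~1.2 and
1.3 there concern functions of $C_S$ alone, and Theorem~1.4 is \eqref{main}
for an increasing function of $C_S$ and a decreasing function of $C_T$. For
their Theorem~1.1 we repeat a deduction given in that paper. Let $S=\{s\}$,
let $A,B$ be events increasing in $C_S$, and write $R_X=\{s\nconn X\}$. Given
$X,Y\subseteq V\setminus\{s\}$, take $T=X\cap Y$. Four applications of
\eqref{main} give
\[
\mu(AR_X)\,\mu(BR_Y)\leq\mu(A)\mu(R_X)\mu(B)\mu(R_Y)
\leq\mu(AB)\,\mu(R_{X\cup Y}),
\]
that is, $\Pr(AR_X)\Pr(BR_Y)\leq\Pr(ABR_{X\cap Y})\Pr(R_{X\cup Y})$. (This is
trivial if $\Pr(R_{X\cap Y})=0$.)

\section{Random-cluster measures}\label{RCM}

Let $G$ be finite, and let $k(\om)$ count the components of $(V,\om)$. The
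{\em random-cluster measure} with parameters $q>0$ and $p_e\in[0,1]$ is the
probability measure
\[
\varphi(\om)\ \propto\ q^{k(\om)}\prod_{e\in\om}p_e\prod_{e\notin\om}(1-p_e).
\]
The general form of the theorem \cite[Theorem~2.1]{BHK} is as follows.

\begin{thm}\label{rc}
Let $q\geq 1$, and let $S$ and $T$ be disjoint sets of vertices. Under
$\varphi$ conditioned on $\{S\nconn T\}$, any two monotone functions are
positively correlated.
\end{thm}

\begin{proof}
Follow the proof of Theorem~\ref{perc} for finite $G$, with
$\mu=\varphi(\cdot\mid Q)$. The support of $\varphi$ does not depend on $q$,
and conditioning on the state of $e$ is still the same as changing $p_e$ to
$0$ or $1$. So nothing changes before the definition of $h$.

Opening $e=uv$ leaves $k$ unchanged if $u\conn v$, and lowers it by one
otherwise. For $\om\in\Om_0$ we have $u\conn S$, so $u\conn v$ is equivalent
to the event
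\[
J=\{\mbox{$u$ and $v$ are joined by a path with all its edges in $C_S$}\}.
\]
Thus
\[
\frac{\varphi(\om+e)}{\varphi(\om)}=\frac{p_e}{q(1-p_e)}\;q^{\one_J(\om)}
\qquad(\om\in\Om_0),
\]
and \eqref{tilt} holds with
\[
h=\one_{\{v\nconn T\}}\;q^{\one_J}.
\]
Both factors are nonnegative. The first is decreasing in $C_T$ and, because
$q\geq1$, the second is increasing in $C_S$. So $h$ is monotone. As before,
$h(\om)>0$ means that $v\nconn T$, and then $f(\om+e)\geq f(\om)$. This gives
\eqref{end}, and \eqref{cov} completes the induction.
\end{proof}

\noindent{\bf Remark.}
For $S=V$ and $T=\emptyset$ we have $C_S(\om)=\om$ and there is no
conditioning. The FKG inequality for $\varphi$, which is an input to the
Markov chain proof, is thus a special case of what has just been proved.

\section{Directed percolation}\label{DP}

We return to independent edges on a finite or countable graph, and allow some
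edges to be oriented. Both ends of an unoriented edge count as heads and as
tails. Write $X\to Y$ if an open path respecting the orientations leads from
$X$ to $Y$. Let $C_S$ be the set of open edges having a tail $x$ with
$S\to x$, and $D_T$ the set of open edges having a head $y$ with $y\to T$.

The next theorem is from \cite[Section~2]{BHK2}. It contains
\cite[Theorem~3.2]{BHK}, from which the contact process results of that paper
are derived, and it gives \cite[Theorem~3.1]{BHK} as in Remark~2 above. The
approximation in Section~\ref{Intro} applies to both theorems of this section,
so in their proofs $G$ is finite.

\begin{thm}\label{dir}
Given $\{S\nrightarrow T\}$, any two bounded measurable functions of
$(C_S,D_T)$ that are increasing in $C_S$ and decreasing in $D_T$ are
positively correlated.
\end{thm}

\begin{proof}
Follow the proof of Theorem~\ref{perc}, with $Q=\{S\nrightarrow T\}$ and with
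$D_T$ in place of $C_T$. When exchanging $S$ and $T$, also reverse all
orientations. Unless $(C_S,D_T)$ is almost surely constant, we may then choose
an undecided edge $e$, with tail $u$ and other end $v$, such that a path of
sure edges leads from $S$ to $u$.

For $\om\in\Om_0$ we have $u\nrightarrow T$. If $v\to T$, then
$\om+e\notin Q$. If $v\nrightarrow T$, then no open path of $\om+e$ ending in
$T$ uses $e$, as one sees by looking at its last use. So opening $e$ preserves
$Q$ and $D_T$, and enlarges $C_S$. Hence \eqref{tilt} and \eqref{end} hold
with $h=\one_{\{v\nrightarrow T\}}$, which is a decreasing function of $D_T$.
\end{proof}

The other directed version \cite[Theorem~3.4]{BHK} concerns two outgoing
clusters. Let $V_S=\{x:S\to x\}$, a set which always includes $S$, and put
$Q^*=\{V_S\cap V_T=\emptyset\}$.

\begin{thm}\label{out}
Suppose all edges are oriented. Given $Q^*$, any two bounded measurable
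functions of $(C_S,C_T)$ that are increasing in $C_S$ and decreasing in $C_T$
are positively correlated.
\end{thm}

\begin{proof}
The event that $C_S$ takes a given value depends only on the edges with tail
in the corresponding set $V_S$, and similarly for $C_T$. When the two vertex
sets are disjoint, these two events are therefore independent. So the law of
$(C_S,C_T)$ given $Q^*$ is that of $(C_S(\om),C_T(\om'))$ given
$V_S(\om)\cap V_T(\om')=\emptyset$, where $\om$ and $\om'$ are independent
configurations.

Place $\om$ on $G$, and $\om'$ on a disjoint copy $G'$ with all edges
reversed. Add a sure edge from each vertex $x$ to its copy $x'$. In this graph
the conditioning event is $\{S\nrightarrow T'\}$, while $C_S(\om)$ is the part
of $C_S$ in $G$ and $C_T(\om')$ is the part of $D_{T'}$ in $G'$. Now apply
Theorem~\ref{dir}.
\end{proof}

\noindent{\bf Remark.}
It is conjectured in \cite{BHK}, after Theorem~3.4, that Theorem~\ref{out}
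also holds when unoriented edges are allowed. This is false. Take vertices
$s,x,y,t$, with $S=\{s\}$ and $T=\{t\}$. Let the oriented edges $(x,s)$ and
$(y,t)$ be sure, and let the oriented edges $(s,x)$, $(t,y)$ and the
unoriented edge $\{x,y\}$ each be open with probability $1/2$. Then $Q^*$ fails
exactly when $\{x,y\}$ and at least one of $(s,x)$, $(t,y)$ are open. This
leaves five equally likely configurations, and
\[
\Pr(s\to x,\ t\to y\mid Q^*)=\frac15>\frac25\cdot\frac25
=\Pr(s\to x\mid Q^*)\,\Pr(t\to y\mid Q^*).
\]
So $\one_{\{s\to x\}}$ and $-\one_{\{t\to y\}}$ have negative covariance. (In
\cite{BHK} the conditioning is written in terms of the vertices incident with
$C_S$ and $C_T$. Adding a sure edge from each of $s,t$ to its own new leaf
makes that event equal to $Q^*$ and does not affect the calculation.)

\end{document}
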